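\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Int}{Int}
\newcommand{\h}{h_{\mathrm{top}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\s}{{\mathbb{S}^2}}
\newcommand{\T}{{\mathbb{T}^2}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[defn]{Remark}

\begin{document}

\title[Dense geodesics and entropy]{Dense geodesics and topological entropy: a proof by plane topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. P. Schr\"oder showed that a reversible Finsler 2-sphere with conjugate points along all geodesics has positive topological entropy as soon as one orbit of its geodesic flow is dense. We give a short proof, which needs neither the structure theory of Franks and Handel nor the forcing theory of Le Calvez and Tal. A horseshoe is found directly, by comparing winding numbers of arcs in an annulus. The same argument excludes dense orbits in elliptic tubes over the 2-torus.
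\end{abstract}

\maketitle

\section{Introduction and main results}

We begin by fixing the terminology.

\begin{defn}
A \emph{reversible Finsler metric} on a closed surface $X$ is a family of norms $F:TX\to[0,\infty)$ such that, off the zero section, $F^2$ is $C^\infty$ with positive definite fiberwise Hessian. Its geodesic flow on $SX=\{F=1\}$ is written $\phi_F^t$. A geodesic is \emph{dense} if its velocities are dense in $SX$.
\end{defn}

\begin{defn}
Let $f$ be a homeomorphism of a compact metric space. A set is \emph{$(n,\e)$-separated} if any two of its points have $f^i$-images at distance $\geq\e$ for some $0\leq i<n$. The \emph{topological entropy} $\h(f)$ is the supremum over $\e>0$ of the exponential growth rate in $n$ of the maximal size of such a set. For a flow one takes the time-one map.
\end{defn}

\begin{remark}\label{entropy}
We use the following textbook facts. Positivity of entropy is unaffected by passing to iterates and to finite-to-one extensions. By the variational principle, positive entropy is witnessed by an ergodic measure, and this measure gives no mass to a fixed point or an invariant circle. Hence we may also collapse boundary circles to points, and blow up a fixed point near which the map is a $C^1$ diffeomorphism to its circle of directions. By Abramov's formula, a measure of positive entropy for a return map with bounded return time yields one for the flow.
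\end{remark}

\subsection{The 2-sphere}

Our purpose is to prove the main theorem of \cite{sch}.

\begin{thm}[Schr\"oder]\label{thm sphere}
Let $F$ be a reversible Finsler metric on $\s$ such that every closed geodesic $\R\to\s$ has a pair of conjugate points. If there is a dense geodesic, then $\h(\phi_F^t)>0$.
\end{thm}

Theorem 1.5 of \cite{sch} assumes more, namely conjugate points along all geodesics and the existence of two closed geodesics. The weaker condition on conjugate points appears in \cite{sch2}.

The proof in \cite{sch} applies to the Birkhoff annulus map the classification of zero entropy diffeomorphisms by J. Franks and M. Handel \cite{FH}, which rests on Nielsen--Thurston theory, homotopy Brouwer theory and Yomdin's theorem. P. Le Calvez and F. A. Tal later gave another route to such results, cf. Theorems K, L, M in \cite{LT1} and \cite{LT2}. It goes through maximal isotopies, the equivariant Brouwer foliation theorem and a forcing theory for transverse trajectories. We will see that one special case of these theories is enough, and that it has a direct proof.

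Let $\AA=\R/\Z\times[0,1]$, with boundary circles $\partial_i=\R/\Z\times\{i\}$. We call a homeomorphism of $\AA$ \emph{conservative} if it is isotopic to the identity and preserves a finite Borel measure of full support. Rotation numbers always refer to one chosen lift to $\R\times[0,1]$.

\begin{thm}\label{thm annulus}
Let $f$ be conservative, with different rotation numbers $\rho_0,\rho_1$ on $\partial_0,\partial_1$. Suppose that for any two neighborhoods of $\partial_0$ and $\partial_1$ some orbit visits both. Then $\h(f)>0$.
\end{thm}

This statement is contained in \cite{LT1,LT2}, and the recent criteria for annular chaos in \cite{PT,PP} appeal to forcing theory at this point. What we contribute is the proof, which uses only Poincar\'e recurrence and the Jordan--Schoenflies theorem. The closest earlier argument known to us is that of A. Passeggi, R. Potrie and M. Sambarino \cite{PPS}, who obtain horseshoes in annular attractors from stable sets crossing the annulus. Our way of counting orbits by stretching paths follows J. Kennedy and J. A. Yorke \cite{KY}. The new step is Lemma \ref{twist}.

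To deduce Theorem \ref{thm sphere}, we get the twist from two closed geodesics of different lengths by Stokes' theorem. Here we quote two results, neither of which concerns entropy or dense orbits: the Poincar\'e--Birkhoff theorem (Theorem \ref{PB}) and the Lusternik--Schnirelmann theorem (Theorem \ref{LS}).

\subsection{The 2-torus}

Let $F$ be a reversible Finsler metric on $\T=\R^2/\Z^2$ with $\h(\phi_F^t)=0$, and let $z\in\Z^2$ be primitive. By a theorem of E. Glasmachers and G. Knieper (\cite{GK1,GK2}, cf. Theorem 1.7 in \cite{sch}), there are two invariant Lipschitz graphs in $S\T$ over $\T$ which meet exactly in the velocities of the shortest closed geodesics of class $z$. The geodesics on and between these graphs lift to curves escaping in direction $\pm z$ as $t\to\pm\infty$. The components of the open region between the graphs are the \emph{elliptic tubes}. As a by-product we recover the following.

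\begin{thm}[Schr\"oder]\label{thm torus}
In this situation, no orbit is dense in an elliptic tube.
\end{thm}

This is item (2) of Theorem 1.10 in \cite{sch}. We do not treat item (1) of that theorem, nor the examples constructed in \cite{sch}.

\medskip

{\bf Structure of this paper.} Section \ref{section annulus} contains the proof of Theorem \ref{thm annulus} and of a variant with twist in the interior. This variant gives Theorem \ref{thm sphere} in Section \ref{section sphere} and Theorem \ref{thm torus} in Section \ref{section torus}.

\section{Twist and entropy in the annulus}\label{section annulus}

Let $f$ be as in Theorem \ref{thm annulus}, with invariant measure $\mu$. The hypotheses are symmetric in $\partial_0,\partial_1$. They pass to $f^{-1}$, and also to $f^k$, as one sees by shrinking a neighborhood $U$ of $\partial_0$ to $\bigcap_{0\leq i<k}f^{-i}U$. So we may assume
\[ |\rho_1-\rho_0|\geq 400. \]
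The first item below is a standard recurrence argument, and the second is a finite version of a construction of G. D. Birkhoff \cite{birk1}.

\begin{lemma}\label{recurrence}
\begin{enumerate}
\item For open neighborhoods $U_i$ of $\partial_i$ there is $N\geq1$ such that both $f^NU_0$ and $f^{-N}U_0$ meet $U_1$.
\item If $B$ is a closed neighborhood of $\partial_1$ disjoint from $\partial_0$ and $n\geq1$, then some path from $\partial_0$ to $B$ avoids $fB,\dots,f^nB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I=\{n\in\Z:f^nU_0\cap U_1\neq\emptyset\}$. Pick $m\in I$ and put $V=f^mU_0\cap U_1$. For large $L$, the sets $f^iV$ with $|i|\leq L$ cover $\bigcup_{i\in\Z}f^iV$ up to measure less than $\mu(V)$. Then each $f^nV$ meets one of them, which gives $m+n-i\in I$. So $I$ meets every block of $2L+1$ consecutive integers. The same reasoning for the neighborhood $U_0'=\bigcap_{|i|\leq L}f^iU_0$ provides $n>L$ with $f^nU_0'\cap U_1\neq\emptyset$. Now $n-L,\dots,n+L$ all belong to $I$, and so does the negative of one of them.

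(2) Let $Y$ be the component of the open set $\AA-(fB\cup\dots\cup f^nB)$ containing $\partial_0$. Suppose $Y\cap B=\emptyset$. Then $fY$ is connected, contains $\partial_0$ and avoids $fB,\dots,f^nB$, so $fY\subset Y$. Thus no forward iterate of $Y$ meets $B$, contrary to (1).
\end{proof}

On $\partial_i$, the horizontal displacement of the lift of $f$ differs from $\rho_i$ by less than $1$. Choose collars $B_0=\R/\Z\times[0,a]$ and $B_1=\R/\Z\times[1-a,1]$ so thin that the same holds on $B_i$, and that the two sets $B_i^*=B_i\cup fB_i$ are disjoint.

\begin{defn}
A \emph{frame} is a pair $(P,Q)$ with $P\in\{B_0,fB_0,B_0^*\}$ and $Q\in\{B_1,fB_1,B_1^*\}$. A \emph{crossing} of it is a path $\sigma:[0,1]\to\AA$ with $\sigma^{-1}(P)=\{0\}$ and $\sigma^{-1}(Q)=\{1\}$. The \emph{winding} $w(\sigma)\in\R$ is the increase of the first coordinate along a lift of $\sigma$.
\end{defn}

Every path joining $P$ and $Q$ contains a crossing, up to reversal. A crossing can be prolonged to $\partial_0$ by an arc in $P$ and to $\partial_1$ by an arc in $Q$, each a vertical segment in $B_i$ or the $f$-image of one. We call these arcs its \emph{tails}. Along a lifted tail, the first coordinate varies by less than $2$.

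\begin{lemma}\label{intersect}
Let $\sigma,\sigma'$ be crossings of one frame $(P,Q)$ with $|w(\sigma)-w(\sigma')|\geq 8+m$ for an integer $m\geq1$. Then a lift of $\sigma$ meets $m$ consecutive lifts of $\sigma'$, in points not lying over $P\cup Q$. In particular, the windings of disjoint crossings differ by less than $9$.
\end{lemma}

\begin{proof}
Say $w(\sigma)>w(\sigma')$. There are $m$ consecutive lifts of $\sigma'$ which start at least $4$ to the right of the given lift of $\sigma$ and end at least $4$ to its left. Take one of them and add the tails to both paths. The prolonged paths join the two boundary lines of the strip, with endpoints in opposite orders, so they intersect. Their parts over $P\cup Q$ are the four tails, which are disjoint.
\end{proof}

Fix connected open neighborhoods $U_i\subset B_i\cap fB_i$ of $\partial_i$. All crossings avoid $U_0\cup U_1$. With $N$ from Lemma \ref{recurrence} (1), each of the four connected open sets $f^{\pm N}U_i$ meets both $U_0$ and $U_1$. For every frame we can therefore choose injective crossings
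\[ \sigma_i^\pm\subset f^{\pm N}U_i \quad (i=0,1), \qquad\text{and we set}\qquad w^\pm(P,Q)=w(\sigma_0^\pm). \]
As $\sigma_0^\pm$ and $\sigma_1^\pm$ are disjoint, Lemma \ref{intersect} shows for each sign and each crossing $\sigma$ of $(P,Q)$:
\begin{equation}\label{parallel}
\sigma \text{ avoids } f^{\pm N}U_0 \text{ or avoids } f^{\pm N}U_1
\quad\Longrightarrow\quad |w(\sigma)-w^\pm(P,Q)|<18 .
\end{equation}

Applying $f$ to a frame changes windings by the twist. But we can reach the image frame in four steps, each of which nearly preserves one of $w^+,w^-$. This forces the two apart.

\begin{lemma}\label{twist}
Some frame satisfies $|w^+(P,Q)-w^-(P,Q)|\geq50$.
\end{lemma}

\begin{proof}
By Lemma \ref{recurrence} (2), there is a path from $\partial_0$ to $B_1$ avoiding $fB_1$ and $f^NB_1\supset f^NU_1$. For any $P$ it contains a crossing of $(P,B_1)$, which is also a crossing of $(P,B_1^*)$. By \eqref{parallel},
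\[ |w^+(P,B_1)-w^+(P,B_1^*)|<36 . \]
The same argument with $f^{-1},fB_1$ in place of $f,B_1$ gives
\[ |w^-(P,fB_1)-w^-(P,B_1^*)|<36 . \]
If the lemma fails, it follows that $|w^+(P,B_1)-w^+(P,fB_1)|<172$ for all $P$. By symmetry, $|w^+(B_0,Q)-w^+(fB_0,Q)|<172$ for all $Q$, and hence
\[ |w^+(B_0,B_1)-w^+(fB_0,fB_1)|<344 . \]
On the other hand, let $\sigma$ be the crossing $\sigma_0^+$ of $(B_0,B_1)$. Then $f\sigma$ is a crossing of $(fB_0,fB_1)$ with $|w(f\sigma)-w(\sigma)|>398$. It lies in $f^N(fB_0)$ and so avoids $f^NU_1$. By \eqref{parallel}, the last displayed difference exceeds $380$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm annulus}]
Fix a frame $(P,Q)$ as in Lemma \ref{twist} and put $g=f^N$. Call a crossing \emph{good} if it avoids $gU_0$; for instance, $\sigma_1^+$ is good.

\underline{Step 1} (two distant subpaths). We claim that there is $\e>0$ such that every good crossing $\sigma$ has two subpaths at distance $\geq\e$ from each other, both joining $\sigma_0^-$ and $\sigma_1^-$.

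With its tails, $\sigma_0^\pm$ is a simple arc from $\partial_0$ to $\partial_1$. Straightening it by the Schoenflies theorem, we find a continuous function $x^\pm$ on the strip which increases by $1$ under the deck translation and takes integer values exactly on the lifts of this arc. The difference $x^--x^+$ descends to a continuous function on $\AA$. Choose $\e$ such that it differs by less than $1$ at any two points of distance less than $\e$.

The interior of a crossing meets no tails. Therefore $x^+$ varies by at most $1$ along a lift $\tilde\sigma$ of $\sigma$. Likewise, the lifts of $\sigma_1^-$ can be numbered so that $j<x^-<j+1$ on the interior of the $j$-th one. By \eqref{parallel} and the choice of the frame, $|w(\sigma)-w(\sigma_i^-)|\geq12$ for $i=0,1$. So by Lemma \ref{intersect}, $\sigma$ meets $\sigma_0^-$, and for some $j$ the path $\tilde\sigma$ meets the $j$-th and the $(j+3)$-rd lift of $\sigma_1^-$ in interior points. From each of these two points follow $\sigma$, forwards or backwards, until it first meets $\sigma_0^-$. On the two resulting subpaths, $x^-$ lies in $[j,j+1]$ and in $[j+3,j+4]$, respectively. Thus the values of $x^--x^+$ on one differ by at least $1$ from those on the other, which proves the claim.

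\underline{Step 2} (counting). The $g$-image of either subpath joins $U_0\subset P$ and $U_1\subset Q$, so it contains a crossing. This crossing is good, because $\sigma$ avoids $U_0$. By induction on $n$, every good crossing contains $2^n$ points which are $(n,\e)$-separated for $g$. Hence $\h(g)\geq\log2$.
\end{proof}

In our applications the twist occurs in the interior. We move it to the boundary with the Poincar\'e--Birkhoff theorem in the following form, cf. Corollary 2.4 in \cite{franks}.

\begin{thm}[Poincar\'e, Birkhoff, Franks]\label{PB}
For a conservative homeomorphism of $\AA$, every rational number between the rotation numbers of two points is the rotation number of a periodic point.
\end{thm}

\begin{cor}\label{cor interior}
Let $f$ be conservative, and a $C^1$ diffeomorphism of $\Int\AA-Z$ for a finite invariant set $Z$. Suppose that $\bigcup_{n\in\Z}f^nU$ is dense for every neighborhood $U$ of $\partial_0$, and that two points have different rotation numbers. Then $\h(f)>0$.
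\end{cor}

\begin{proof}
By Theorem \ref{PB}, periodic points realize infinitely many rotation numbers. So there is one, $b\in\Int\AA-Z$, whose rotation number is not that of $\partial_0$. The hypotheses pass to iterates as before, so let $b$ be fixed. Choose an isotopy from the identity to $f$ which fixes $b$. For the corresponding lift, $b$ has rotation number $0$, and thus $\partial_0$ has a rotation number $\rho\neq0$.

Collapse $\partial_1$ to obtain the unit disc in $\mathbb{C}$, with center $\partial_1$ and boundary $\partial_0$. Blowing up $b$ gives a conservative annulus map. For the lift determined by the isotopy, its boundary rotation numbers are $\rho$ and a number $r$ which depends only on the germ of the isotopy at $b$. Alternatively, first lift the isotopy of the disc through $\zeta\mapsto\zeta^2$, and then blow up one preimage of $b$. The covering has degree two on the unit circle and is a local diffeomorphism over $b$, so now the boundary rotation numbers are $\rho/2$ and $r$.

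For both maps, every neighborhood of the unit circle has a dense orbit. As $\rho\neq\rho/2$, Theorem \ref{thm annulus} applies to one of them, and Remark \ref{entropy} gives $\h(f)>0$.
\end{proof}

\section{Dense geodesics in the case of the 2-sphere}\label{section sphere}

Let $F$ be as in Theorem \ref{thm sphere}. We take the following from Theorem 1.3 in \cite{DMMS}.

\begin{thm}[Lusternik, Schnirelmann; De Philippis, Marini, Mazzucchelli, Suhr]\label{LS}
A reversible Finsler 2-sphere has simple closed geodesics. If they all have the same length, then every geodesic is closed.
\end{thm}

Since $F$ has a dense geodesic, there are simple closed geodesics $c,c'$ of lengths $\ell>\ell'$. We parametrize $c$ by arc length $t\in\R/\ell\Z$. The unit vectors along $c$ which are tangent to $c$ or point to one chosen side form the closed \emph{Birkhoff annulus} $A\subset S\s$. Its boundary circles are $\partial_\pm=\{\pm\dot c(t)\}$, and its interior is transverse to the flow.

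The next lemma goes back to \cite{birk2,bangert}, and we include a proof. The division by $r$ in Step 1 is taken from \cite{sch}, where it is credited to U. Hryniewicz.

\begin{lemma}[Birkhoff, Bangert]\label{section}
Every orbit other than $\partial_\pm$ meets $\Int A$ in positive and in negative time. The first-return time $\tau$ extends smoothly to $A$, and the first-return map extends to a diffeomorphism $\phi$ of $A$ preserving $\partial_+$ and $\partial_-$.
\end{lemma}

\begin{proof}
\underline{Step 1} (near a closed geodesic $\gamma$). In coordinates $(t,s)$ of an immersed tubular neighborhood, the geodesics $C^1$-close to $\gamma$ are graphs $s(t)$ solving a smooth second order equation. Its linearization at $s=0$ is the Jacobi equation, which has periodic coefficients and a nonzero solution with two zeros. By Sturm's theorem, every nonzero solution changes sign in every interval of some fixed length. For a nearly tangent geodesic, $s/(|s(t_0)|+|s'(t_0)|)$ is close to such a solution. Consequently, any geodesic other than $\gamma$ which passes close enough to $\gamma$ crosses it transversally within bounded time.

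For $\gamma=c$, the solution with $s(t_0)=0$, $s'(t_0)=r$ vanishes for $r=0$, so it equals $rG(t_0,r,t)$ with $G$ smooth. The function $G(t_0,0,\cdot)$ is a nonzero Jacobi solution and has simple zeros. By the implicit function theorem, the second zero of $G(t_0,r,\cdot)$ after $t_0$ is smooth in $(t_0,r)$ near $r=0$. Hence $\tau$ and $\phi$ extend smoothly to $\partial_+$. The same holds at $\partial_-$ and for $\phi^{-1}$.

\underline{Step 2} (return). Successive crossings of $c$ alternate in direction, so it remains to show that every geodesic ray meets $c$. Suppose that one does not, and let $K\subset\s$ be the projection of its limit set in $S\s$. This is a compact connected union of complete geodesics, disjoint from $c$ by Step 1. Let $\mathcal G$ consist of these geodesics and $c$. Let $U$ be the component of $\s-(K\cup c)$ adjacent to $c$ on the side of $K$. Loops parallel to $c$ are not contractible in $U$.

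Transverse crossings survive $C^0$-small perturbations. So if a geodesic is a uniform limit of paths in $U$, then no member of $\mathcal G$ crosses it. If moreover it is a segment with endpoints in $U$, then it lies in $U$. It follows that a path in $U$ shorter than the injectivity radius is homotopic in $U$ to the minimal geodesic with the same endpoints. Indeed, for the minimal geodesics from its initial point to its running point, lying in $U$ is an open and closed condition.

Thus the infimum $L$ of the lengths of noncontractible loops in $U$ is positive. Let $\gamma$ be the uniform limit of a minimizing sequence $\gamma_n:\R/\Z\to U$ of constant speed loops. Replacing a short subarc of $\gamma_n$ by the minimal geodesic cannot bring the length below $L$. Hence $d(\gamma(t),\gamma(t'))=L|t-t'|$ for nearby $t,t'$, and $\gamma$ is a closed geodesic of length $L$. No member of $\mathcal G$ crosses $\gamma$, so by Step 1 none comes near $\gamma$, except possibly $\gamma$ itself. Therefore either $\gamma\subset U$, or $\gamma\in\mathcal G$ has embedded image and $U$ contains a one-sided collar of it in which infinitely many $\gamma_n$ lie.

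The first periodic eigenfunction of the Jacobi operator of $\gamma$ has no zeros. Its eigenvalue is negative, for otherwise Sturm comparison would exclude conjugate points. Pushing $\gamma$ along this function, into the collar if $\gamma\in\mathcal G$, gives a loop in $U$ which is shorter than $L$ and homotopic in $U$ to some $\gamma_n$. This is a contradiction.
\end{proof}

Let $\lambda$ be the restriction to $A$ of the canonical contact form of $S\s$, whose Reeb flow is $\phi_F^t$. Then $d\lambda$ is an area form on $\Int A$ of finite total area, $\lambda=dt$ on $\partial_+$, and $\phi^*\lambda=\lambda+d\tau$. The computation below is the classical relation between action and mean rotation number.

\begin{proof}[Proof of Theorem \ref{thm sphere}]
The geodesic $c'$ gives a periodic point $e\in\Int A$ of $\phi$, of minimal period $q$. Put $\psi=\phi^q$ and $T=\sum_{i=0}^{q-1}\tau\circ\phi^i$, so that
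\[ \psi^*\lambda=\lambda+dT,\qquad T(e)=\ell' . \]
Collapse $\partial_-$ to a point $o$ and blow up $e$. Then $\psi$ induces a conservative map $f$ of a closed annulus with $\partial_0=\partial_+$, smooth in the interior except at $o$. The dense geodesic gives a dense orbit of $\phi$. Hence every neighborhood of $\partial_+$ has a dense orbit under $\phi$, and so under $\psi$ and $f$. By Corollary \ref{cor interior} and Remark \ref{entropy}, it suffices to find two rotation numbers of $f$.

Orient $A$ so that $t$ is a positive coordinate on $\partial_+$. Choose a smooth map $\theta:A-\{e\}\to\R/\Z$ which is constant near $\partial_-$, equals $t/\ell$ on $\partial_+$, and near $e$ is the polar angle of a positive chart divided by $2\pi$. Let $\delta$ be the real lift of $\theta\circ\psi-\theta$ which vanishes near $\partial_-$. Both $\theta$ and $\delta$ are continuous on the new annulus, and the Birkhoff averages of $\delta$ are the rotation numbers of a lift of $f$. The point $o$ has rotation number $0$.

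The 1-form $\eta=\delta\lambda-T\,\psi^*d\theta$ satisfies
\[ d\eta=\delta\,d\lambda+\psi^*(d\theta\wedge\lambda)-d\theta\wedge\lambda . \]
The form $d\theta\wedge\lambda$ is integrable, so the integrals of the last two terms cancel. The integral of $\eta$ over a small positive circle around $e$ tends to $-T(e)$. Thus Stokes' theorem gives
\begin{equation}\label{stokes}
\int_A\delta\,d\lambda=T(e)+\int_{\partial A}\eta .
\end{equation}
On $\partial_-$ we have $\eta=0$. On $\partial_+$ the map $\psi$ is $t\mapsto t+T$. So there $\delta=T/\ell+k$ for some $k\in\Z$, and $\eta=k\,dt-T\,dT/\ell$. Since $0<\ell'<\ell$, we obtain
\[ \int_A\delta\,d\lambda=\ell'+k\ell\neq0 . \]
By the ergodic theorem, some point has nonzero rotation number.
\end{proof}

\section{Dense orbits in elliptic tubes for the 2-torus}\label{section torus}

\begin{proof}[Proof of Theorem \ref{thm torus}]
Lift the tube $E$ to the cylinder $\R^2/\Z z$. It lies over the strip between two shortest closed geodesics, of length $\ell$. A shortest closed geodesic of a class $z'$ with $\det(z,z')=1$ lifts to a line $c$, which by minimality meets each of the two exactly once. So the vectors of $\overline E$ based on $c$ form a closed disc $D$, bounded by two Lipschitz arcs. They have asymptotic direction $z$, so none is tangent to $c$, and by connectedness all point to the same side. Every orbit in $\overline E$ meets $D$ in both time directions. Hence the first-return map $\psi$ is a homeomorphism of $D$. Both $\psi$ and the return time $T$ are smooth near $D$, and again $\psi^*\lambda=\lambda+dT$.

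One boundary geodesic of the strip gives a fixed point $p\in\partial D$ with $T(p)=\ell$. As $\psi$ preserves orientation and a finite area, Brouwer's plane translation theorem gives a fixed point $e\in\Int D$. The closed geodesic through $e$ has class $z$ and is not a shortest one, so $T(e)>\ell$.

Let $2\pi\theta$ be the polar angle about $e$ in a chart containing $D$. Define $\delta,\eta$ as before, now with $\delta(p)=0$. Cut $\partial D$ at $p$, and let $\Theta,\Lambda$ be the primitives of $d\theta,\lambda$ on the resulting interval which vanish at its initial point. There $\delta=\Theta\circ\psi-\Theta$ and $T=\ell+\Lambda\circ\psi-\Lambda$, so
\[ \eta=d\big(\Lambda\cdot(\Theta\circ\psi)\big)-\Theta\,d\Lambda-\psi^*(\Lambda\,d\Theta)-\ell\,\psi^*d\Theta . \]
The integrals of the first three terms cancel. Formula \eqref{stokes} for $D$ therefore reads $\int_D\delta\,d\lambda=T(e)-\ell>0$. After blowing up $e$, some point has nonzero rotation number, while $p$ has rotation number $0$. If an orbit were dense in $E$, Corollary \ref{cor interior} and Remark \ref{entropy} would give $\h(\phi_F^t)>0$.
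\end{proof}

\end{document}
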